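\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CCN}{\ensuremath{\mathrm{CC}_{\mathbb N}}}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\Z}{\mathbf 0}
\newcommand{\Su}{\mathbf S}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fcap}{\mathrm{cap}}
\newcommand{\ar}{\mathbf r}
\newcommand{\au}{\mathbf u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bi}{\beta\iota}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rl}[1]{\textsc{[#1]}}

\title{A Direct Metatheory for Decision Procedures\\
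in the Calculus of Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanqui, Jouannaud and Strub introduced \CCN, a calculus of constructions
whose conversion rule applies Presburger arithmetic to the equations assumed
in the context. Their main result is that \CCN{} has confluence, subject
reduction, strong normalization, consistency and decidable type checking.

We give a direct proof of these five properties. It starts from an exact
description of conversion: in every context, two terms are convertible if and
only if they are $\beta$-equal once their objects are erased. The context and
the arithmetic then drop out, and a single interpretation yields normalization
and consistency. The description also shows that \CCN{} identifies more terms
than was intended. We prove that confining conversion to well-typed terms
cannot remove this defect while keeping the whole theorem.
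\end{abstract}

\section{Introduction}

\paragraph{Background.}
In the Calculus of Constructions~\cite{CH} and its inductive
extension~\cite{CP}, types that compute to the same result have the same
inhabitants. The calculus \CCN{} of Blanqui, Jouannaud and Strub~\cite{BJS}
enlarges this notion of computation. Equations declared in the context, and
their consequences in Presburger arithmetic, may be used in conversion without
leaving a trace in the proof term.

The metatheory outlined in~\cite{BJS} has several layers. Annotations on
binders control substitution. Conversion is turned into rewriting modulo a
weaker conversion, with separate rules for consistent and inconsistent
contexts. Normalization is obtained from Barthe's work on proof
irrelevance~\cite{Barthe}, and consistency from an analysis of normal proofs.
Conversion is decided by a saturation algorithm that combines decision
procedures. The later systems of this family~\cite{BJS08,Strub,WB,JS} define
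conversion differently, and we know of no other proof for \CCN{} itself.

\paragraph{Problem.}
We look for a complete proof of the theorem of~\cite{BJS} that needs neither
rewriting modulo, nor saturation, nor a normalization theorem for another
calculus.

\paragraph{Contributions.}
It is observed in~\cite{BJS} that, apart from $\beta$, conversion is generated
by equations between objects. Our starting point is the converse: \emph{any}
two objects are convertible, in \emph{any} context. This follows from one
$\beta$-expansion, and we have not found it in the literature. Conversion is
therefore a fixed congruence, and what remains is elementary. The only
metatheorem we import is the confluence of orthogonal rewriting.

Two qualifications should be made at once. First, the printed definition of
\CCN{} needs three small corrections, listed in Section~\ref{s:calc}; without
either of the first two the calculus is inconsistent. Second, the
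identification of all objects is certainly unintended. One may prefer a
variant with a smaller conversion, and our proof of $\bi$-normalization and
consistency covers all such variants. The other normalization and decidability
claims of~\cite{BJS}, however, force unwanted identifications even when
conversion is confined to well-typed terms (Proposition~\ref{p:forced}).

The tools are known. Erasing objects comes from Barthe~\cite{Barthe} and
Werner~\cite{Werner}, who also restricts $\beta$ to redexes that respect
syntactic classes. Our interpretation uses Girard's candidates~\cite{GLT} and,
like that of Geuvers~\cite{Geuvers}, ignores the dependence of types on
objects. It is partial in the manner of Streicher~\cite{Streicher}, and its
two-valued instance is an idea of Smith~\cite{Smith}. The structural lemmas
follow the usual pattern for pure type systems~\cite{Barendregt}.

\section{The calculus}\label{s:calc}

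The \emph{sorts} are $\star,\square,\triangle$. The \emph{constants} are the
sorts, $\nat$, $\doteq$, $\Z$, $\Su$, $\dotplus$, and an auxiliary symbol
$\bullet$ that is used for rewriting but never in typing or conversion. Each
variable $x$ has a sort $s_x\in\{\star,\square\}$. Binders carry an annotation
$a\in\{\au,\ar\}$, where $\au\prec\ar$. An omitted annotation is $\au$, as in
$A\to B$. We write $t\doteq_A u$ for $(\doteq)\,A\,t\,u$ and $\bot$ for
$\forall(X:\star).\,X$.

\begin{definition}[Terms]
The set $\Lambda$ of \emph{pseudo-terms} is generated from variables and
constants by
\[
t\,u,\qquad \lambda[x:^aA]\,t,\qquad \forall(x:^aA).\,t,\qquad
\Eq(p),\qquad \Rec(n,Q)\{f,g\}.
\]
We number the five syntactic classes of~\cite{BJS} by a partial \emph{level}
function $\ell$.
\begin{itemize}
\item Variables of sort $\star$ and $\Z,\Su,\dotplus,\bullet$ have level $0$.
Variables of sort $\square$ and $\nat,\doteq$ have level $1$. The sorts
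$\star,\square,\triangle$ have levels $2,3,4$.
\item $\ell(t\,u)=\ell(t)$ if $\ell(t)\le2$ and $\ell(u)\le1$.
\item Let $\ell(A)=\ell(x)+1$. Then $\ell(\lambda[x:^aA]\,t)=\ell(t)$ if
$\ell(t)\le2$, and $\ell(\forall(x:^aA).\,t)=\ell(t)$ if $1\le\ell(t)\le3$.
\item $\Eq(p)$ and $\Rec(n,Q)\{f,g\}$ have level $0$ if $p,n,f,g$ have level
$0$ and $Q$ has a level.
\end{itemize}
A \emph{term} is a pseudo-term that has a level. An \emph{object} is a term of
level $0$. Unless stated otherwise, we consider only terms, and substitutions
send each variable to a term of the same level.
\end{definition}

\begin{definition}[Typing]
An \emph{environment} is a list of declarations $[x:^aA]$ of distinct
variables, with $\ell(A)=\ell(x)+1$. The axioms $c:\tau_c$ are
\begin{gather*}
\star:\square,\qquad \square:\triangle,\qquad \nat:\star,\qquad
{\doteq}:\forall(X:\star).\,X\to X\to\star,\\
\Z:\nat,\qquad \Su:\nat\to\nat,\qquad {\dotplus}:\nat\to\nat\to\nat.
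\end{gather*}
The rules are those of Figure~\ref{f:typing}, where $s,s'$ are sorts and
$\sim_\Gamma$ is defined below.
\end{definition}

\begin{figure}[ht]
\begin{mathpar}
\inferrule*[left={[Axiom]}]{ }{\vdash c:\tau_c}
\and
\inferrule*[left={[Var]}]{[x:^aA]\in\Gamma\\ \Gamma\vdash A:s_x}
 {\Gamma\vdash x:A}
\and
\inferrule*[left={[Weak]}]
 {\Gamma\vdash t:T\\ \Gamma\vdash A:s_x\\ x\notin\dom(\Gamma)}
 {\Gamma,[x:^aA]\vdash t:T}
\and
\inferrule*[left={[Product]}]{\Gamma\vdash A:s\\ \Gamma,[x:^aA]\vdash B:s'}
 {\Gamma\vdash\forall(x:^aA).\,B:s'}
\and
\inferrule*[left={[Lambda]}]
 {\Gamma\vdash\forall(x:^aA).\,B:s\\ \Gamma,[x:^aA]\vdash b:B}
 {\Gamma\vdash\lambda[x:^aA]\,b:\forall(x:^aA).\,B}
\and
\inferrule*[left={[App]}]
 {\Gamma\vdash t:\forall(x:^aA).\,B\\ \Gamma\vdash u:A\\ (\dagger)}
 {\Gamma\vdash t\,u:B\{x\mapsto u\}}
\and
\inferrule*[left={[Eq-Intro]}]
 {\Gamma\vdash t_1:A\\ \Gamma\vdash t_2:A\\\\
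  \Gamma\vdash p:\forall(P:A\to\star).\,P\,t_1\to P\,t_2}
 {\Gamma\vdash\Eq(p):t_1\doteq_At_2}
\and
\inferrule*[left={[Elim]}]
 {\Gamma\vdash n:\nat\\ \Gamma\vdash Q:\nat\to\star\\ \Gamma\vdash f:Q\,\Z\\\\
  \Gamma\vdash g:\forall(y:\nat).\,Q\,y\to Q\,(\Su\,y)}
 {\Gamma\vdash\Rec(n,Q)\{f,g\}:Q\,n}
\and
\inferrule*[left={[Conv]}]
 {\Gamma\vdash t:T\\ \Gamma\vdash T':s\\ T\sim_\Gamma T'}
 {\Gamma\vdash t:T'}
\end{mathpar}
\centerline{$(\dagger)$ If $a=\ar$ and $A\to_\beta^*o_1\doteq o_2$ with
$o_1,o_2$ objects, then $o_1\sim_\Gamma o_2$.}
\caption{Typing rules of \CCN}\label{f:typing}
\end{figure}

Here are the three corrections to~\cite{BJS}.
\begin{enumerate}
\item We work with terms and level-preserving substitutions throughout. The
same authors state this convention in~\cite[Section~2.4]{BJS08}, and
Section~\ref{ss:examples} shows that it is needed.
\item The premise $f:Q\,\Z$ of \rl{Elim} is misprinted there as $f:\nat$. With
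that premise, $\Rec(\Z,\lambda[y:\nat]\bot)\{\Z,\lambda[y:\nat]\lambda[z:\bot]z\}$
would prove $\bot$.
\item The proof $\Eq(p)$ is missing from the table of classes. It is an object.
\end{enumerate}

\subsection{Computation by conversion}

The relation $\to_{\bi}$ is the closure under term formation of the rules
\begin{align*}
(\lambda[x:^aA]\,b)\,u&\to_\beta b\{x\mapsto u\}&&\text{if }\ell(u)=\ell(x),\\
\Rec(\Z,Q)\{f,g\}&\to_\iota f,\\
\Rec(\Su\,n,Q)\{f,g\}&\to_\iota g\,n\,(\Rec(n,Q)\{f,g\})&&\text{if }\ell(n)=0.
\end{align*}
Let $\cT$ be Presburger arithmetic. The first-order term $\fcap(t)$ is
obtained by reading the symbols $\Z,\Su,\dotplus$ at the top of $t$
arithmetically and abstracting the remaining subterms by variables. The choice
of these variables will not matter.

\begin{definition}[Conversion]
The relations $\sim_\Gamma$ are generated by symmetry, transitivity, the
congruence rules for application, $\Eq$ and $\Rec$, and the following rules.
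\begin{description}
\item[{[$\bi$]}] If $t\leftrightarrow^*_{\bi}u$, then $t\sim_\Gamma u$.
\item[{\rl{Eq}}] If $[x:^\ar A]\in\Gamma$ and $A\to_\beta^*o_1\doteq o_2$ with
$o_1,o_2$ objects, then $o_1\sim_\Gamma o_2$.
\item[{\rl{Ded}}] If $o_1,o_2$ are objects and $\fcap(o_1)=\fcap(o_2)$ follows
in $\cT$ from $\{\fcap(u_1)=\fcap(u_2)\mid u_1\sim_\Gamma u_2\}$, then
$o_1\sim_\Gamma o_2$.
\item[{\rl{Lam}, \rl{Prod}}] If $A\sim_\Gamma A'$,
$t\sim_{\Gamma,[x:^aA]}t'$ and $b\preceq a$, then
$\lambda[x:^bA]\,t\sim_\Gamma\lambda[x:^bA']\,t'$, and likewise for $\forall$.
\end{description}
An environment $\Gamma$ is \emph{$\cT$-consistent} if some two objects are not
related by $\sim_\Gamma$.
\end{definition}

These rules have no typing premises. This is a deliberate choice
of~\cite[Section~2.1]{BJS}, and it has the following consequence.

\begin{lemma}\label{l:collapse}
For every $\Gamma$ and all objects $o,o'$, we have $o\sim_\Gamma o'$.
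\end{lemma}
\begin{proof}
Let $E$ be $o\doteq_\nat o'$ and let $x$ be a fresh object variable. By
\rl{Eq}, $o\sim_{\Gamma,[x:^\ar E]}o'$. By \rl{Lam}, congruence and [$\bi$],
\[
o\ \sim_\Gamma\ (\lambda[x:^\ar E]\,o)\,\Z\ \sim_\Gamma\
(\lambda[x:^\ar E]\,o')\,\Z\ \sim_\Gamma\ o'.\qedhere
\]
\end{proof}

Let $\to_\bullet$ replace one object subterm other than $\bullet$ by
$\bullet$. Let $\to$ be the union of $\to_{\bi}$ and $\to_\bullet$, and let
$\equiv$ be the equivalence it generates. Then $\equiv$ is a congruence that
preserves levels, is stable under substitution and relates any two objects.

\begin{lemma}\label{l:conv}
For terms without $\bullet$, $t\sim_\Gamma u$ if and only if $t\equiv u$.
\end{lemma}
\begin{proof}
The relation $\equiv$ is closed under all the conversion rules, because the
conclusions of \rl{Eq} and \rl{Ded} relate objects. Conversely, take a chain of
$\to$-steps joining $t$ and $u$, and replace $\bullet$ by $\Z$ throughout. Each
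step is now a $\bi$-step or exchanges an object subterm for $\Z$. It lies in
$\sim_\Gamma$ by [$\bi$], or by Lemma~\ref{l:collapse} and the congruence rules.
\end{proof}

From now on we read \rl{Conv} with $\equiv$, and we drop $(\dagger)$, which
always holds.

\subsection{Two simple examples}\label{ss:examples}

\paragraph{Arithmetic alone identifies all objects.}
Let $\delta=\lambda[x:\nat]\,\Su\,(x\,x)$ and $\Omega=\delta\,\delta$. Then
$\Omega\to_\beta\Su\,\Omega$, so the hypotheses of \rl{Ded} always include an
equation $y=S(y)$, which is contradictory in $\cT$. This proves
Lemma~\ref{l:collapse} again, without \rl{Eq} or \rl{Lam}.

By either proof, $\Eq(\lambda[P:\nat\to\star]\lambda[z:P\,\Z]\,z)$ is a closed
term of type $\Z\doteq\Su\,\Z$. The consistency argument of~\cite{BJS} sets out
to show that this type is empty, so it must be replaced. The theorem stated
there, that $\bot$ is empty, is true.

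\paragraph{Reduction must respect levels.}
The objects $k_i=\lambda[x_1:\nat]\lambda[x_2:\nat]\,x_i$, for $i=1,2$, are
convertible, hence so are $k_1\,\nat\,\bot$ and $k_2\,\nat\,\bot$. If $\beta$
ignored levels, these would reduce to $\nat$ and $\bot$, and $\Z$ would prove
$\bot$.

\section{Metatheoretical properties}

The theorem of~\cite{BJS} concerns a family $\to_\Gamma$ of rewriting
relations. It is the least family that is closed under term formation, contains
$\to_{\bi}$, and satisfies the following.
\begin{itemize}
\item If $\Gamma$ is $\cT$-inconsistent, then $o\to_\Gamma\bullet$ for every
object $o\ne\bullet$.
\item If $\Gamma$ is $\cT$-consistent and
$t\cong_\Gamma t'\to_\Gamma u'\cong_\Gamma u$, then $t\to_\Gamma u$. Here
$\cong_\Gamma$ is \emph{weak conversion}, the congruence generated by the
consequences in $\cT$ of the declarations $[p:^\ar o_1\doteq o_2]$ of $\Gamma$.
\item Steps in a $\beta$-reduct of $\Gamma$ are steps in $\Gamma$, and a step
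under a binder may use the environment extended by that binder.
\end{itemize}
By Lemma~\ref{l:collapse} the first clause always applies and the second never
does. Hence $\to_\Gamma$ is the relation $\to$, for every $\Gamma$.

\begin{theorem}\label{t:main}
The following hold in \CCN.
\begin{enumerate}
\item $\to_\Gamma$ is confluent. On terms without $\bullet$, the relations
$\leftrightarrow^*_\Gamma$ and $\sim_\Gamma$ coincide.
\item If $\Gamma\vdash t:T$ and $t\to_\Gamma u$, where $\bullet$ does not occur
in $u$, then $\Gamma\vdash u:T$.
\item If $\Gamma\vdash t:T$, then $t$ is strongly normalizing for $\to_\Gamma$.
\item There is no $t$ such that $\vdash t:\bot$.
\item It is decidable whether $\Gamma\vdash t:T$.
\end{enumerate}
\end{theorem}

\subsection{Stability by substitution}

Call $\Gamma$ \emph{valid} if $\Gamma'\vdash A:s_x$ for each prefix
$\Gamma',[x:^aA]$ of $\Gamma$. By \rl{Weak} and \rl{Var}, a valid $\Gamma$
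derives $A:s_x$ and $x:A$ for each of its declarations. Call $T$ a \emph{type
in $\Gamma$} if $T=\triangle$ or $\Gamma\vdash T:s$ for some sort $s$.

\begin{lemma}\label{l:basic}
A derivation of $\Gamma\vdash t:T$ has a proper subderivation of
$\Gamma'\vdash A:s_x$ for each prefix $\Gamma',[x:^aA]$ of $\Gamma$. In
particular $\Gamma$ is valid. Moreover, the free variables of $t$ and $T$ are in
$\dom(\Gamma)$, and $\ell(T)=\ell(t)+1$.
\end{lemma}
\begin{proof}
By induction on the derivation. Axioms have the empty environment, \rl{Weak}
has the required premise, and every other rule has a premise with the
environment of its conclusion. For levels, \rl{Conv} uses that $\equiv$
preserves them, and in \rl{App} we have $\ell(u)=\ell(A)-1=\ell(x)$.
\end{proof}

\begin{lemma}[Substitution]\label{l:subst}
Let $\Gamma\vdash t:T$, let $\Delta$ be valid, and assume that
$\Delta\vdash x\theta:A\theta$ for all $[x:^aA]\in\Gamma$. Then
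$\Delta\vdash t\theta:T\theta$.
\end{lemma}
\begin{proof}
By induction on the size of the derivation. Axioms hold in $\Delta$ by
\rl{Weak}, and \rl{Var} holds by assumption. Consider a premise of \rl{Product}
or \rl{Lambda} in $\Gamma,[x:^aA]$. Lemma~\ref{l:basic} and the induction
hypothesis give $\Delta\vdash A\theta:s_x$. So for a fresh $x'$ of the same
sort, the induction hypothesis applies to this premise with
$\Delta,[x':^aA\theta]$ and $\theta[x\mapsto x']$. The other cases are
immediate, since $\equiv$ is stable under substitution.
\end{proof}

We use three instances of this lemma: enlarging a valid environment
(\emph{thinning}), substituting for the last variable, and replacing the last
declaration $[x:^aA]$ by $[x:^aA']$ when $A\equiv A'$ and $A':s_x$
(\emph{context conversion}).

\begin{lemma}[Inversion]\label{l:inv}
Let $\Gamma\vdash t:T$.
\begin{enumerate}
\item There is $T_0\equiv T$ such that either $t$ is a constant and
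$T_0=\tau_t$, or $\Gamma\vdash t:T_0$ follows from derivable premises by the
rule for the outermost constructor of $t$.
\item $T$ is a type in $\Gamma$.
\item If $\Gamma\vdash t':T'$ and $T'\equiv T$, then $\Gamma\vdash t':T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Go up the derivation through \rl{Conv} and \rl{Weak}, and apply thinning to
the premises of the first other rule.

(2) By induction on the derivation. For \rl{App}, apply (1) to the product and
substitute $u$. For \rl{Eq-Intro}, $\ell(A)\le1$ because $t_1\doteq_At_2$ is a
term. Hence $\ell(A)=1$ and $A:\star$ by Lemma~\ref{l:basic} and the induction
hypothesis, and \rl{App} concludes. For \rl{Elim}, use \rl{App}. The other
cases are immediate.

(3) Use (2) and \rl{Conv}. If $T=\triangle$, then $T'=\triangle$, since no other
term has level $4$.
\end{proof}

\subsection{Conversion as rewriting}

Every left-linear higher-order pattern rewrite system without critical pairs is
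confluent~\cite{MN}. The $\bi$-rules form such a system: take one base type for
each level, and split constructors and rules according to the levels of their
arguments. So $\to_{\bi}$ is confluent on terms.

The \emph{erasure} $|t|$ is $t$ with its maximal object subterms replaced by
$\bullet$. We have $t\to_\bullet^*|t|$ and, by induction on $b$,
$|b\{x\mapsto u\}|=|b|\{x\mapsto|u|\}$.

\begin{lemma}[Confluence]\label{l:cr}
If $t\equiv u$, then $t$ and $u$ have a common $\to$-reduct. In particular, if
$\forall(x:^aA).\,B\equiv\forall(x:^{a'}A').\,B'$, then $a=a'$, $A\equiv A'$ and
$B\equiv B'$.
\end{lemma}
\begin{proof}
A step at or inside an object does not change the erasure. Any other step is a
$\beta$-step, and erases to a $\beta$-step. Hence
$|t|\leftrightarrow_\beta^*|u|$. So $|t|$ and $|u|$ have a common $\bi$-reduct,
which is a $\to$-reduct of $t$ and $u$. Finally, a product is not an object, so
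it reduces only by steps in its two components.
\end{proof}

With Lemma~\ref{l:conv}, this proves Theorem~\ref{t:main}(1).

\begin{lemma}\label{l:lift}
If $t$ is strongly normalizing for $\to_{\bi}$, it is so for $\to$. If $t$ is
$\bi$-normal, then $|t|$ is its $\to$-normal form.
\end{lemma}
\begin{proof}
Suppose $t\to_\bullet^*u\to_{\bi}v$. No left-hand side of a $\bi$-rule mentions
$\bullet$ or repeats a metavariable, and erasing preserves levels. So $t$ has a
redex at the same position. Contracting it gives
$t\to_{\bi}t'\to_\bullet^*v$, because instances of objects are objects. This
proves the second claim. Each $\bullet$-step lowers the number of symbols other
than $\bullet$, so an infinite $\to$-sequence from $t$ has infinitely many
$\bi$-steps. Lifting them one after another gives an infinite $\bi$-sequence
from $t$.
\end{proof}

\begin{lemma}[Subject reduction]\label{l:sr}
If $\Gamma\vdash t:T$ and $t\to_{\bi}t'$, then $\Gamma\vdash t':T$.
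\end{lemma}
\begin{proof}
By induction on $t$. By Lemma~\ref{l:inv}, we may assume that $t:T$ is obtained
by the rule for the outermost constructor of $t$, and it suffices to give $t'$
a type convertible to $T$.

Let $t=(\lambda[x:^aA]\,b)\,u$ be the redex. Inversion gives $u:A'$,
$T=B'\{x\mapsto u\}$ and $\Gamma,[x:^aA]\vdash b:B$, where $A\equiv A'$ and
$B\equiv B'$ by Lemma~\ref{l:cr}. Hence $u:A$, and substitution gives
$t':B\{x\mapsto u\}\equiv T$.

Let $t$ be the $\iota$-redex. In the case of $\Z$, the judgment $f:Q\,\Z$ is a
premise. In the case of $\Su\,n$, inversion and Lemma~\ref{l:cr} give $n:\nat$.
Then \rl{Elim} and \rl{App} give $t':Q\,(\Su\,n)$.

Otherwise the step is in an immediate subterm, which keeps its type by the
induction hypothesis, and we apply the same rule again. Two situations need an
adjustment. If the domain $A$ of a binder becomes $A'$, context conversion moves
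the judgments $B:s$ and, for an abstraction, $b:B$ to $\Gamma,[x:^aA']$. If $Q$
becomes $Q'$ in a recursor, \rl{Conv} adjusts the types of $f$ and $g$. The
resulting type is convertible to $T$ because $\equiv$ is a congruence.
\end{proof}

A step whose result does not contain $\bullet$ is a $\bi$-step, so
Theorem~\ref{t:main}(2) follows.

\subsection{Normalization and consistency}

We interpret types by sets of pseudo-terms. Levels play no role inside these
sets: $\leadsto$ denotes $\bi$-reduction on $\Lambda$ without the conditions on
levels, and $\SN$ is the set of pseudo-terms that are strongly normalizing for
it. For $C,D\subseteq\Lambda$, put
$C\Rightarrow D=\{t\mid t\,u\in D\text{ for all }u\in C\}$.

\begin{definition}[Frame]
A \emph{frame} is a family $\cC$ of subsets of $\Lambda$ that has a greatest
element $\top$, is closed under $\Rightarrow$ and nonempty intersections, and
satisfies the following for all $C,D\in\cC$.
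\begin{enumerate}
\item[(F1)] $\top$ is closed under subterms and under $\Eq(\cdot)$. It contains
$c\,t_1\cdots t_k$ for every constant $c$, every $k\ge0$ and all $t_i\in\top$.
\item[(F2)] If $A\in\top$ and $b\{x\mapsto u\}\in D$ for all $u\in C$, then
$\lambda[x:^aA]\,b\in C\Rightarrow D$ and $\forall(x:^aA).\,b\in\top$.
\item[(F3)] If $n,Q\in\top$, $f\in C$ and
$g\in\top\Rightarrow(C\Rightarrow C)$, then $\Rec(n,Q)\{f,g\}\in C$.
\end{enumerate}
\end{definition}

The family $\{\emptyset,\Lambda\}$ is clearly a frame. For a second one, call
$C\subseteq\SN$ a \emph{candidate} if it is closed under $\leadsto$ and contains
every non-abstraction all of whose one-step reducts are in $C$. Every candidate
contains the variables.

\begin{lemma}\label{l:cand}
The candidates form a frame, with $\top=\SN$.
\end{lemma}
\begin{proof}
For $t\in\SN$, let $\nu(t)$ be the maximal length of a reduction from $t$. The
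set $\SN$ is a candidate, nonempty intersections of candidates are candidates,
and (F1) is clear.

The set $C\Rightarrow D$ is closed under $\leadsto$. It lies in $\SN$, as one
sees by applying its elements to a variable. If $t$ is a non-abstraction whose
one-step reducts are in $C\Rightarrow D$, then $t\,u\in D$ for all $u\in C$, by
induction on $\nu(u)$. So $C\Rightarrow D$ is a candidate.

For (F2), taking $u=x$ shows $b\in\SN$, so the product is in $\SN$. For $u\in C$
we get $(\lambda[x:^aA]\,b)\,u\in D$ by induction on $\nu(A)+\nu(b)+\nu(u)$.
Indeed, the root reduct is in $D$ by assumption, and the other steps preserve
the assumptions.

For (F3), use induction on $\nu(n)+\nu(Q)+\nu(f)+\nu(g)$ and then on the size of
$n$. A step in an argument preserves the assumptions and lowers the sum. A root
reduct is either $f$, or $g\,m\,(\Rec(m,Q)\{f,g\})$ with $n=\Su\,m$. The latter
is in $C$ by the induction hypothesis for $m$ and the assumption on $g$.
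\end{proof}

Fix a frame $\cC$. Each term $T$ of level at least $1$ has a nonempty set
$\cV(T)$ of \emph{values}. If $\ell(T)=1$, then $\cV(T)=\{\bullet\}$. At higher
levels,
\[
\cV(s)=\cC,\qquad \cV(K\,u)=\cV(\lambda[x:^aA]\,K)=\cV(K),\qquad
\cV(\forall(x:^aA).\,K)=\cV(K)^{\cV(A)}.
\]
Given an assignment $\rho$ of values to variables, we put $\sem o\rho=\bullet$
for every object $o$. On the other terms we define
\begin{align*}
\sem X\rho&=\rho(X),\qquad\qquad \sem s\rho=\sem\nat\rho=\top,\\
\sem\doteq\rho&=(C\in\cC)\mapsto\bullet\mapsto\bullet\mapsto\top,\\
\sem{t\,u}\rho&=\sem t\rho\,(\sem u\rho),\\
\sem{\lambda[x:^aA]\,b}\rho&=(v\in\cV(A))\mapsto\sem b\rho[x\mapsto v],\\
\sem{\forall(x:^aA).\,B}\rho&=\sem A\rho\Rightarrow
 \bigcap_{v\in\cV(A)}\sem B\rho[x\mapsto v].
\end{align*}
This definition is partial. All the values on the right must be defined, a
function must be applied within its domain, and in the last line $\sem A\rho$
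and all the $\sem B\rho[x\mapsto v]$ must belong to $\cC$. Only the free
variables of a term affect its interpretation.

\begin{lemma}\label{l:invar}
\begin{enumerate}
\item $\cV(T)$ is unchanged by substitution and by $\equiv$.
\item If $\sem u\rho$ is defined, then
$\sem{b\{x\mapsto u\}}\rho=\sem b\rho[x\mapsto\sem u\rho]$, each side being
defined when the other is.
\item If $t\equiv t'$ and both $\sem t\rho$ and $\sem{t'}\rho$ are defined, they
are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\cV$ never looks inside a subterm of level at most $1$, and
variables have such levels. This gives invariance under substitution and hence
under a root $\beta$-step. Other steps follow by induction on $T$.

(2) By induction on $b$, using (1) at binders.

(3) By Lemma~\ref{l:cr}, it suffices to show that if $t\to t'$ and $\sem t\rho$
is defined, then $\sem{t'}\rho$ is defined and has the same value. This is
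trivial if $t$ is an object. Otherwise a root step is a $\beta$-step, to which
(2) applies. An inner step is handled by induction on $t$ and by (1).
\end{proof}

\begin{lemma}[Soundness]\label{l:sound}
Let $\Gamma\vdash t:T$, and let $\rho(x)\in\cV(A)$ for all $[x:^aA]\in\Gamma$.
\begin{enumerate}
\item $\sem t\rho\in\cV(T)$ and $\sem T\rho\in\cC$; in particular both are
defined.
\item If $\theta$ substitutes pseudo-terms such that $x\theta\in\sem A\rho$ for
all $[x:^aA]\in\Gamma$, then $t\theta\in\sem T\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the derivation. When $t$ is an object, $\sem t\rho\in\cV(T)$
holds because $\ell(T)=1$.

\rl{Axiom}. Part (1) holds by definition. The types of the constants denote
$\top$, $\top\Rightarrow\top$, $\top\Rightarrow(\top\Rightarrow\top)$ and
$\top\Rightarrow\bigcap_{C\in\cC}(C\Rightarrow(C\Rightarrow\top))$, so (F1)
gives (2).

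\rl{Weak} is immediate. For \rl{Var}, the premise gives $\sem A\rho\in\cC$, and
the rest is assumed.

\rl{Product}. The premises give $\sem A\rho\in\cC$ and
$\sem B\rho[x\mapsto v]\in\cC$ for all $v\in\cV(A)$, whence (1). They also give
$A\theta\in\top$ and, choosing any $v$, $B\theta[x\mapsto u]\in\top$ for all
$u\in\sem A\rho$. Apply (F2).

\rl{Lambda}. By the first premise, the product denotes an element of $\cC$. By
the second, $\sem b\rho[x\mapsto v]\in\cV(B)$ for all $v\in\cV(A)$, whence (1).
For (2), the first premise and (F1) give $A\theta\in\top$. The second gives
$b\theta[x\mapsto u]\in\bigcap_v\sem B\rho[x\mapsto v]$ for all
$u\in\sem A\rho$. Apply (F2).

\rl{App}. We have $v=\sem u\rho\in\cV(A)$. By Lemma~\ref{l:invar}, the type
$B\{x\mapsto u\}$ has the value set $\cV(B)$ and denotes
$\sem B\rho[x\mapsto v]$. This is one of the sets intersected in the
interpretation of the type of $t$. Both parts follow from the premises.

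\rl{Eq-Intro}. Since $\sem A\rho\in\cC$ and the $t_i$ are objects, the type
denotes $\top$. We have $p\theta\in\top$, so (F1) applies.

\rl{Elim}. The premise on $Q$ gives $C=\sem Q\rho\,(\bullet)\in\cC$, and $Q\,o$
denotes $C$ for every object $o$. The premises then yield the assumptions of
(F3).

\rl{Conv}. The premises give $\sem T\rho,\sem{T'}\rho\in\cC$. By
Lemma~\ref{l:invar}, these sets are equal and $\cV(T)=\cV(T')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3) and (4)]
Let $\Gamma\vdash t:T$. Take the frame of candidates and any $\rho$ as in
Lemma~\ref{l:sound}. Since $\Gamma$ is valid, $\sem A\rho$ is a candidate for
each $[x:^aA]\in\Gamma$, and so contains $x$. Taking the identity for $\theta$
gives $t\in\sem T\rho\subseteq\SN$. Lemma~\ref{l:lift} then gives (3).

In the frame $\{\emptyset,\Lambda\}$, the type $\bot$ denotes
$\Lambda\Rightarrow\emptyset$, which is empty. This gives (4).
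\end{proof}

\subsection{Decidability of type checking}

Types in $\Gamma$ are strongly normalizing, so $\equiv$ is decided on them by
comparing $\to$-normal forms.

\begin{lemma}\label{l:infer}
Given a valid $\Gamma$ and a term $t$, one can decide whether $t$ is typable in
$\Gamma$ and, if so, compute a type of $t$ to which all its types are
convertible.
\end{lemma}
\begin{proof}
By recursion on $t$. Once the lemma is known for a subterm $u$, we can
\emph{check} $u:A$ for any type $A$ in $\Gamma$, by comparing $A$ with the
computed type. Below, Lemmas~\ref{l:inv} and~\ref{l:cr} show in each case that
the tests are necessary and that the result is unique up to $\equiv$.

\emph{Variables and constants.} Look up the type.

\emph{Binders} $\lambda[x:^aA]\,b$ and $\forall(x:^aA).\,b$. Check $A:s_x$ and
compute a type $B$ of $b$ in $\Gamma,[x:^aA]$. For the abstraction, return
$\forall(x:^aA).\,B$, which has a sort since $\ell(B)\le3$. For the product,
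test whether $B$ is convertible to a sort, and return that sort.

\emph{Recursors.} Check the premises of \rl{Elim}, beginning with the one on
$Q$, and return $Q\,n$.

\emph{Applications} $t\,u$. Let $N$ be the $\bi$-normal form of the computed
type of $t$. Then $t:N$ by Lemma~\ref{l:sr} and \rl{Conv}. By
Lemmas~\ref{l:cr} and~\ref{l:lift}, every term convertible to $N$ reduces to
$|N|$. So if $N$ is convertible to a product, it is itself a product
$\forall(x:^aA).\,B$. Test this, check $u:A$, and return $B\{x\mapsto u\}$.

\emph{Proofs} $\Eq(p)$. Let $N$ be the $\bi$-normal form of the computed type of
$p$. By the same argument, if $\Eq(p)$ has a type $t_1\doteq_{A_0}t_2$ given by
\rl{Eq-Intro}, then
\[
N=\forall(P:A\to\star).\,\forall(z:P\,o_1).\,P\,o_2,
\]
where $o_1,o_2$ are objects, $\ell(A)=1$ and $A\equiv A_0$. Test whether $N$ has
this shape. If it does, inversion gives $\Gamma\vdash A:\star$ and
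$\Gamma,[P:A\to\star]\vdash o_1:A$. The variable $P$ may occur in $o_1$, so put
$o=o_1\{P\mapsto\lambda[y:A]\,\nat\}$. Then $\Gamma\vdash o:A$ by substitution,
and $p:\forall(P:A\to\star).\,P\,o\to P\,o$ by \rl{Conv}. Return $o\doteq_Ao$,
which is convertible to $t_1\doteq_{A_0}t_2$.
\end{proof}

To decide $\Gamma\vdash t:T$, check the declarations of $\Gamma$ from left to
right, check that $T$ is a type in $\Gamma$, and check $t:T$. This completes the
proof of Theorem~\ref{t:main}.

\section{Conclusion and discussion}

\paragraph{Arbitrary decision procedures.}
The proof uses a single fact about \rl{Ded}: its conclusion relates objects.
Theorem~\ref{t:main} therefore holds with any first-order theory on this
signature in place of Presburger arithmetic, whether decidable or not.

\paragraph{Restricting conversion.}
Call a \emph{variant} of \CCN{} the calculus obtained by replacing
$\sim_\Gamma$ with a family of subrelations $\approx_\Gamma$. An example is the
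family generated by the same rules applied only to well-typed terms. Every
judgment of a variant is a judgment of \CCN. Hence every variant is consistent,
and $\bi$-reduction is confluent and strongly normalizing on its typable terms.
This uses only the inclusion of conversion in $\equiv$, and not
Lemma~\ref{l:collapse}. We make no claim about subject reduction in variants.

One might hope that some variant has the intended arithmetical meaning and
still satisfies the whole theorem. Two of its parts prevent this. The second
argument below is the familiar one for extensional type theory
(see~\cite{CCD}).

\begin{proposition}\label{p:forced}
Consider a variant, with $\cT$-consistency and $\to_\Gamma$ defined from
$\approx_\Gamma$.
\begin{enumerate}
\item If its typable terms are strongly normalizing for $\to_\Gamma$, then all
objects are convertible in the environment
$\Gamma_0=[x:\nat],[p:^\ar x\doteq_\nat(\lambda[y:\nat]\,y)\,x]$.
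\item Suppose that, on well-typed terms, $\approx_\Gamma$ is closed under
\textup{[$\bi$]}, \rl{Eq}, symmetry, transitivity and application. If type
checking is decidable, then there is a closed $h:\nat\to\nat$ that computes $\Z$
on every numeral and yet satisfies
\[
[p:^\ar h\doteq\lambda[y:\nat]\,\Z],\ [P:\nat\to\star],\ [z:P\,\Z]
\ \vdash\ z:P\,(\Su\,\Z).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $x\cong_{\Gamma_0}(\lambda[y:\nat]\,y)\,x\to_\beta x$. If $\Gamma_0$
were $\cT$-consistent, this would give the loop $x\to_{\Gamma_0}x$.

(2) For a Turing machine $M$, consider the function that sends $k$ to $1$ if $M$
halts within $k$ steps, and to $0$ otherwise. It is primitive recursive, so from
$M$ we can build a closed term $h_M:\nat\to\nat$ that computes it on numerals,
using $\Rec$ with $Q=\lambda[y:\nat]\,\nat$. Suppose $M$ halts within $k$ steps,
and let $\bar k$ be the numeral for $k$. In the displayed environment with
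$h=h_M$,
\[
\Su\,\Z\ \approx\ h_M\,\bar k\ \approx\ (\lambda[y:\nat]\,\Z)\,\bar k\
\approx\ \Z,
\]
so the displayed judgment is derivable. The machines for which it is derivable
thus form a decidable set containing all halting machines. This set must also
contain a machine $M$ that does not halt, and we take $h=h_M$.
\end{proof}

In the first case all objects are identified under a mere $\beta$-identity. In
the second, $0$ and $1$ are identified under a true equation. Avoiding this
requires a further change of the calculus, such as the restriction on
extractable equations adopted in~\cite{BJS08}.

\paragraph{Extension to CIC.}
Like the formal development of~\cite{BJS}, our proof treats only the weak
recursor. With strong elimination a type can inspect an object, so erasure no
longer commutes with reduction, and an analogue of Lemma~\ref{l:collapse} would
make all predicates convertible. The systems of~\cite{BJS08,WB}, which allow
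strong elimination, are outside the scope of this argument.

\begin{thebibliography}{99}

\bibitem{Barendregt}
H.~Barendregt. Lambda calculi with types. In \emph{Handbook of Logic in Computer
Science}, volume~2. Oxford University Press, 1992.

\bibitem{Barthe}
G.~Barthe. The relevance of proof-irrelevance. In \emph{ICALP 1998}, LNCS 1443.

\bibitem{BJS}
F.~Blanqui, J.-P. Jouannaud and P.-Y. Strub. Building decision procedures in the
Calculus of Inductive Constructions. In \emph{CSL 2007}. arXiv:0707.1266.

\bibitem{BJS08}
F.~Blanqui, J.-P. Jouannaud and P.-Y. Strub. From formal proofs to mathematical
proofs: a safe, incremental way for building in first-order decision procedures.
In \emph{IFIP TCS 2008}. arXiv:0804.3762.

\bibitem{CCD}
S.~Castellan, P.~Clairambault and P.~Dybjer. Undecidability of equality in the
free locally cartesian closed category (extended version). arXiv:1504.03995.

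\bibitem{CH}
T.~Coquand and G.~Huet. The Calculus of Constructions. \emph{Information and
Computation}, 76:95--120, 1988.

\bibitem{CP}
T.~Coquand and C.~Paulin-Mohring. Inductively defined types. In
\emph{COLOG-88}, LNCS 417, 1990.

\bibitem{Geuvers}
H.~Geuvers. A short and flexible proof of strong normalization for the Calculus
of Constructions. In \emph{TYPES 1994}, LNCS 996, 1995.

\bibitem{GLT}
J.-Y. Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}. Cambridge
University Press, 1989.

\bibitem{JS}
J.-P. Jouannaud and P.-Y. Strub. Coq without type casts: a complete proof of Coq
Modulo Theory. In \emph{LPAR-21}, 2017.

\bibitem{MN}
R.~Mayr and T.~Nipkow. Higher-order rewrite systems and their confluence.
\emph{Theoretical Computer Science}, 192:3--29, 1998.

\bibitem{Smith}
J.~M. Smith. The independence of Peano's fourth axiom from Martin-L\"of's type
theory without universes. \emph{Journal of Symbolic Logic}, 53:840--845, 1988.

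\bibitem{Streicher}
T.~Streicher. \emph{Semantics of Type Theory}. Birkh\"auser, 1991.

\bibitem{Strub}
P.-Y. Strub. Coq Modulo Theory. In \emph{CSL 2010}, LNCS 6247.

\bibitem{WB}
Q.~Wang and B.~Barras. Semantics of intensional type theory extended with
decidable equational theories. In \emph{CSL 2013}.

\bibitem{Werner}
B.~Werner. On the strength of proof-irrelevant type theories. \emph{Logical
Methods in Computer Science}, 4(3:13), 2008.

\end{thebibliography}
\end{document}
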